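\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rep}{rep}
\newcommand{\N}{{\sf N}}
\newcommand{\R}{{\sf R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Short proofs for the faces of $F$-polynomials}
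\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 13F60, 52B20}
\keywords{$F$-polynomial, Quiver Representation, Newton Polytope, Euler Form, Saturation}

\begin{abstract}
We give short proofs of the five main theorems in Fei's \emph{Combinatorics of $F$-polynomials}.
The facets for a general representation of an acyclic quiver are found by adding two inequalities for the Euler form.
The vertices for a rigid representation are cut out by an explicit affine function.
The restriction of an $F$-polynomial to a face is computed from an explicit algebra of matrices.
We also give a self-contained proof of saturation for rigid representations.
\end{abstract}

\maketitle

\section*{Introduction}
Fomin and Zelevinsky \cite{FZ} attached an $F$-polynomial to each cluster variable.
In the skew-symmetric case these polynomials come from representations \cite{DWZ}.
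Every representation $M$ of a finite-dimensional basic algebra has an $F$-polynomial and a Newton polytope
\[F_M=\sum_\gamma\chi(\Gr_\gamma(M))\,\y^\gamma,\qquad \N(M)=\operatorname{conv}\{\dv L\mid L\subseteq M\}.\]
Fei \cite{F} asked what the vertices of $\N(M)$ are, what the facets are and how $F_M$ restricts to them, and whether each lattice point of $\N(M)$ occurs in $F_M$.
His answers are Theorems 0.4, 0.5, 0.7, 0.8 and 0.9 of \cite{F}.
We prove all five, without using any result of \cite{F} or of its companion \cite{Ft}.
Throughout, $\alpha=\dv M$.

The first two theorems concern vertices.

\begin{theorem}[Theorem \ref{T:point}]\label{I:point}
At each vertex $\gamma$ of $\N(M)$, the variety $\Gr_\gamma(M)$ is a single point.
\end{theorem}

\begin{theorem}[Theorem \ref{T:vertex}]\label{I:vertex}
For a rigid representation $M$ of an acyclic quiver, the vertices of $\N(M)$ are exactly the dimension vectors $\gamma$ with $\gamma\perp(\alpha-\gamma)$.
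\end{theorem}

\noindent We write $\gamma\perp\beta$ if some $X$ of dimension $\gamma$ and some $Y$ of dimension $\beta$ satisfy $\Hom(X,Y)=\Ext(X,Y)=0$.
Theorem \ref{I:point} follows at once from the description of faces by Baumann, Kamnitzer and Tingley \cite[Section 1.4]{BKT}, and we claim nothing new for it; see also \cite{BM,AI}.
Fei proves Theorem \ref{I:vertex} once from quantum positivity and once from torsion functors and a genericity lemma.
We write down a supporting hyperplane instead.

The next theorem holds for every algebra.

\begin{theorem}[Theorem \ref{T:face}]\label{I:face}
Let $\Lambda$ be the face of $\N(M)$ on which a weight $\delta$ is maximal, for instance a facet with outer normal vector $\delta$. Then
\[\sum_{\gamma\in\Lambda}\chi(\Gr_\gamma(M))\,\y^\gamma=\y^{\dv L_{\min}}\,\iota_\delta\big(F_{\pi_\delta(M)}\big).\]
\end{theorem}

\noindent Here $L_{\min}$ is the least subrepresentation with dimension vector in $\Lambda$, $\pi_\delta(M)$ is a representation of a second algebra, and $\iota_\delta$ is a monomial substitution.
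In \cite{F} the second algebra is built from an $A_\infty$-category, using \cite{Ke,KKO}.
We obtain it from the smallest semistable space of matrices that contains the identity.
This device is borrowed from Tannakian reconstruction \cite[Section 2]{DM}.
Proposition \ref{P:compare} checks that the two constructions give the same representation.

For the facets, let $\R_0(M)$ and $\R_1(M)$ consist of the primitive generators of the extremal rays of the cones
\[\{\delta\mid\delta(v)\le0\text{ for all vertices }v\}\quad\text{and}\quad\{\delta\mid\delta(\alpha-v)\ge0\text{ for all vertices }v\}.\]

\begin{theorem}[Theorems \ref{T:facets} and \ref{T:real}]\label{I:facets}
For a general representation $M$ of an acyclic quiver, the set of outer normal vectors of $\N(M)$ is $\R_0(M)\cup\R_1(M)$, and $\N(M)$ is defined by
\[\delta(\gamma)\le0\quad(\delta\in\R_0(M)),\qquad \delta(\alpha-\gamma)\ge0\quad(\delta\in\R_1(M)).\]
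When $M$ is rigid, each of these vectors is some $-e_i$ or is the weight $\ip{\eta,-}$ of a real Schur root $\eta$.
\end{theorem}

\noindent The proof in \cite{F} uses tropical $F$-polynomials, the indecomposability and injectivity of general presentations, torsion sequences and, in the rigid case, perpendicular categories.
The first assertion says only that every facet passes through $0$ or $\alpha$, and we deduce this in a few lines from $\ip{\dv L,\dv M/L}\ge0$.
For the second assertion, a Bongartz complement lets us read off $\eta$ from one indecomposable summand.

\begin{theorem}[Theorem \ref{T:sat}]\label{I:sat}
For a rigid representation $M$ of an acyclic quiver, every lattice point $\gamma$ of $\N(M)$ is the dimension vector of a subrepresentation, and $\chi(\Gr_\gamma(M))>0$.
\end{theorem}

\noindent Fei quotes two results here: the polyhedral description of generic $\Ext$-vanishing, and positivity \cite{Q}.
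We need less than either and prove what we need, but the ideas are known.
They are Schofield's dimension count \cite{S}, used for saturation by Derksen and Weyman \cite{DW}, and the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}, applied to quiver Grassmannians in \cite{CEFR}.
Our gain for this theorem is therefore only a shorter path through these ideas.
Li and Pan \cite{LP} treat saturation for general cluster monomials by a recursion on polytopes.

The tool common to Theorems \ref{I:point}--\ref{I:facets} is Lemma \ref{L:face}, a form of the face lemma of \cite{BKT}.
We know of no earlier appearance of the way it is used here to prove Theorems \ref{I:vertex} and \ref{I:facets}.

Section \ref{S:rep} collects facts on quiver representations, and Section \ref{S:face} proves the face lemma.
Vertices are treated in Section \ref{S:vert}, saturation in Section \ref{S:sat}, and facets in Section \ref{S:facet}.

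\subsection*{Notation and Conventions}
The ground field is $\CC$, and $A$ is a finite-dimensional basic algebra with quiver $Q$.
An arrow $a$ goes from $ta$ to $ha$.
Representations are finite-dimensional, and $rM$ is the direct sum of $r$ copies of $M$.
We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext=\Ext^1$, and call $M$ \emph{rigid} if $\Ext(M,M)=0$.
The variety of $\gamma$-dimensional subrepresentations of $M$ is $\Gr_\gamma(M)$, and $\chi$ is the topological Euler characteristic.

A \emph{weight} $\delta\in\mathbb Z^{Q_0}$ acts on $\mathbb R^{Q_0}$ by the dot product, and $\delta(L)$ means $\delta(\dv L)$.
Normal vectors are primitive integral vectors.
As in \cite[Section 6.2]{F}, statements about normal vectors assume that $M$ is nonzero at every vertex of $Q$; otherwise one passes to its support.
A composition series then shows that $\N(M)$ is full-dimensional.

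\section{Representations of Acyclic Quivers}\label{S:rep}
In this section $A=\CC Q$ with $Q$ acyclic.

\subsection{The Euler Form}
For representations $X$ and $Y$, the map
\[d_{X,Y}\colon\bigoplus_{i\in Q_0}\Hom(X_i,Y_i)\to\bigoplus_{a\in Q_1}\Hom(X_{ta},Y_{ha}),\qquad \varphi\mapsto(Y_a\varphi_{ta}-\varphi_{ha}X_a)_a,\]
has kernel $\Hom(X,Y)$ and cokernel $\Ext(X,Y)$. Hence
\[\hom(X,Y)-\ext(X,Y)=\ip{\dv X,\dv Y},\qquad\text{where }\ \ip{x,y}=\sum_ix_iy_i-\sum_ax_{ta}y_{ha}.\]
This form is nondegenerate, since its matrix is unitriangular for a suitable order of $Q_0$.
The functor $\Ext$ is right exact in each variable. So if $M$ is rigid, then
\begin{equation}\label{eq:rigid}
\Ext(K,C)=0\quad\text{for every subrepresentation $K$ and every quotient $C$ of $rM$.}
\end{equation}

\subsection{General Representations}
Fix dimension vectors with $\alpha=\gamma+\beta$.
Let $Z$ be the variety of pairs $(M,L)$, where $M\in\rep_\alpha(Q)$ and $L\in\Gr_\gamma(M)$.
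It is a vector bundle over $\prod_i\Gr(\gamma_i,\CC^{\alpha_i})$, whose fibres have codimension $\sum_a\gamma_{ta}\beta_{ha}$ in $\rep_\alpha(Q)$.
So $Z$ is smooth and irreducible, of dimension $\dim\rep_\alpha(Q)+\ip{\gamma,\beta}$.
The projection $p\colon Z\to\rep_\alpha(Q)$ is proper, and its image is a proper closed subset when $\ip{\gamma,\beta}<0$.
There are finitely many $\gamma$, so a general $M$ satisfies
\begin{equation}\label{eq:general}
\ip{\dv L,\alpha-\dv L}\ge0\quad\text{for all }L\subseteq M.
\end{equation}
A rigid $M$ satisfies this too, by \eqref{eq:rigid}.

We write $\gamma\hookrightarrow\alpha$ if $p$ is surjective, or equivalently dominant.

\begin{lemma}[{Schofield \cite[Section 3]{S}}]\label{L:sub}
\begin{enumerate}
\item We have $\gamma\hookrightarrow\alpha$ if and only if $\Ext(X,Y)=0$ for some $X\in\rep_\gamma(Q)$ and $Y\in\rep_\beta(Q)$. In particular $\gamma\hookrightarrow\alpha$ implies $r\gamma\hookrightarrow r\alpha$.
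\item If $M$ is rigid, then $\Gr_\gamma(M)$ is smooth, and its tangent space at $L$ is $\Hom(L,M/L)$, of dimension $\ip{\gamma,\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move $M$ in the direction $\xi\in\rep_\alpha(Q)$ and $L$ in the direction $\varphi\in\bigoplus_i\Hom(L_i,M_i/L_i)$.
The pair is tangent to $Z$ exactly when $\bar\xi+d_{L,M/L}(\varphi)=0$, where $\bar\xi_a\colon L_{ta}\to M_{ha}/L_{ha}$ is induced by $\xi_a$.
The map $\xi\mapsto\bar\xi$ is onto.
So the differential of $p$ at $(M,L)$ has kernel $\Hom(L,M/L)$ and cokernel $\Ext(L,M/L)$.
With \eqref{eq:rigid} this gives (2).

In characteristic zero, $p$ is dominant if and only if its differential is onto at some point.
Every pair $(X,Y)$ occurs as $(L,M/L)$, for $M=X\oplus Y$. This gives (1).
\end{proof}

\section{Subrepresentations on a Face}\label{S:face}
Now $A$ is arbitrary.
A subrepresentation $L$ of $M\oplus M'$ is an extension of its image in $M'$ by $L\cap M$, so
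\begin{equation}\label{eq:sum}
\N(M\oplus M')=\N(M)+\N(M').
\end{equation}
For a nonempty face $\Lambda$ of $\N(M)$, put $\Lc(\Lambda)=\{L\subseteq M\mid\dv L\in\Lambda\}$.
The dimension vectors of its members have convex hull $\Lambda$.

\begin{lemma}[{cf.\ \cite{BKT}}]\label{L:face}
The set $\Lc(\Lambda)$ has a least element $L_{\min}$ and a greatest element $L_{\max}$. For every $L\in\Lc(\Lambda)$,
\[\Hom(L_{\min},M/L)=0=\Hom(L,M/L_{\max}).\]
\end{lemma}
\begin{proof}
Let $L,L'\in\Lc(\Lambda)$, and let $f\colon L\to M/L'$ have kernel $K$ and image $K'/L'$.
Then $\dv K+\dv K'=\dv L+\dv L'$.
Since $\Lambda$ is a face, both $K$ and $K'$ lie in $\Lc(\Lambda)$.
For the canonical map $f$ they are $L\cap L'$ and $L+L'$, so $L_{\min}$ and $L_{\max}$ exist.
For arbitrary $f$, if $L=L_{\min}$ then $K=L$, and if $L'=L_{\max}$ then $K'=L'$. In both cases $f=0$.
\end{proof}

Following King \cite{Ki}, $W$ is \emph{$\delta$-semistable} if $\delta(W)=0$ and $\delta(U)\le0$ for all $U\subseteq W$.
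In that case $U$ is semistable exactly when $\delta(U)=0$, and then $W/U$ is semistable too.
A nonzero semistable $W$ is \emph{stable} if its only semistable subrepresentations are $0$ and $W$.
Direct sums of semistable representations are semistable by \eqref{eq:sum}.
So are the kernel and image of a morphism between them, because their weights are nonpositive and add up to zero.
It follows that sums, intersections and preimages of semistable subrepresentations are semistable.

Let $\Lambda$ be the face on which $\delta$ is maximal, and put $W=L_{\max}/L_{\min}$.
By the definitions, $W$ is $\delta$-semistable and $L\mapsto L/L_{\min}$ is a bijection
\begin{equation}\label{eq:bij}
\Lc(\Lambda)\longrightarrow\{\text{$\delta$-semistable subrepresentations of }W\}.
\end{equation}
In \cite{F}, $L_{\min}$ and $W$ are denoted by $t_{\bar\delta}(M)$ and $\bar\delta^\perp(M)$.

\section{Vertices}\label{S:vert}
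\begin{theorem}\label{T:point}
At each vertex $\gamma$ of $\N(M)$, the variety $\Gr_\gamma(M)$ is a single point.
\end{theorem}
\begin{proof}
For $\Lambda=\{\gamma\}$, the subrepresentations $L_{\min}\subseteq L_{\max}$ have the same dimension.
\end{proof}

\begin{theorem}\label{T:vertex}
For a rigid representation $M$ of an acyclic quiver, the vertices of $\N(M)$ are exactly the dimension vectors $\gamma$ with $\gamma\perp(\alpha-\gamma)$.
\end{theorem}
\begin{proof}
If $\dv L$ is a vertex, then $\Hom(L,M/L)=0$ by Lemma \ref{L:face} and $\Ext(L,M/L)=0$ by \eqref{eq:rigid}.

Conversely let $\gamma\perp(\alpha-\gamma)$. By Lemma \ref{L:sub} there is $L\subseteq M$ of dimension $\gamma$. The affine function
\[h(x)=\ip{\gamma,\alpha-x}+\ip{x,\alpha-\gamma}\]
vanishes at $\gamma$. For any $L'\subseteq M$, \eqref{eq:rigid} gives
\[h(\dv L')=\hom(L,M/L')+\hom(L',M/L).\]
If $L'\ne L$, one of the two canonical maps is nonzero, so this number is positive.
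Thus $\gamma$ is the only point of $\N(M)$ at which $h$ is minimal.
\end{proof}

\section{Saturation}\label{S:sat}
In this section $A=\CC Q$ with $Q$ acyclic.

\begin{lemma}[{Schofield \cite[Section 5]{S}}]\label{L:rank}
Given dimension vectors $\gamma$ and $\beta$, there are a dimension vector $\rho$ and representations $X\in\rep_\gamma(Q)$, $Y\in\rep_\beta(Q)$ such that
\[\gamma-\rho\hookrightarrow\gamma,\qquad\rho\hookrightarrow\beta,\qquad\ext(X,Y)\le-\ip{\gamma-\rho,\beta-\rho}.\]
\end{lemma}
\begin{proof}
Let $h$ be the minimum of $\hom(X,Y)$ on $R=\rep_\gamma(Q)\times\rep_\beta(Q)$.
Over the open set where it is attained, the triples $(X,Y,\varphi)$ with $\varphi\in\Hom(X,Y)$ form a vector bundle of rank $h$.
On a dense open subset $H$ of this bundle, $\dv\Img\varphi$ has a constant value $\rho$.
Since $H$ dominates $R$, the kernels and images of the maps $\varphi$ show that $\gamma-\rho\hookrightarrow\gamma$ and $\rho\hookrightarrow\beta$.

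Put $\gamma'=\gamma-\rho$ and $\beta'=\beta-\rho$. We bound $\dim H$ by choosing $\varphi$ first.
The tuples of linear maps $\varphi_i$ of ranks $\rho_i$ form a variety of dimension $\sum_i(\gamma_i\beta_i-\gamma'_i\beta'_i)$.
For fixed $\varphi$, the expression $Y_a\varphi_{ta}-\varphi_{ha}X_a$ ranges over all linear maps that send $\Ker\varphi_{ta}$ into $\Img\varphi_{ha}$.
Its vanishing therefore imposes $\gamma_{ta}\beta_{ha}-\gamma'_{ta}\beta'_{ha}$ independent linear conditions on $(X_a,Y_a)$. Hence
\[\dim R+h=\dim H\le\dim R+\ip{\gamma,\beta}-\ip{\gamma',\beta'}.\]
Any pair with $\hom(X,Y)=h$ has $\ext(X,Y)=h-\ip{\gamma,\beta}\le-\ip{\gamma',\beta'}$.
\end{proof}

\begin{lemma}[\cite{Na,Q}]\label{L:chi}
If $M$ is rigid and $G=\Gr_\gamma(M)$ is nonempty, then $\chi(G)>0$.
\end{lemma}
\begin{proof}
We follow \cite{CEFR}.
By Lemma \ref{L:sub}, $G$ is a compact complex manifold of dimension $m=\ip{\gamma,\alpha-\gamma}$.
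By \eqref{eq:rigid}, the map $d_{L,M/L'}$ is onto for every $(L,L')\in G\times G$.
Its kernels $\Hom(L,M/L')$ thus form a vector bundle $\mathcal H$ of rank $m$.
The canonical map $L\to M/L'$ is a section of $\mathcal H$ that vanishes exactly on the diagonal $\Delta$.
It vanishes transversally, because its derivative in the first variable at $(L,L)$ is the identity of $\Hom(L,M/L)$.
So $[\Delta]=c_m(\mathcal H)$.

The source and target of $d$ are sums of tensor products of bundles pulled back from the two factors.
The Whitney formula and the splitting principle give $[\Delta]=\sum_ka_k\times b_k$, with $a_k,b_k\in H^*(G,\mathbb Q)$ of even degree.
The diagonal acts on cohomology as the identity, so every class $u$ equals $\sum_k(\int_Gu\,a_k)\,b_k$.
Hence $G$ has no odd cohomology, and $\chi(G)=\dim H^*(G,\mathbb Q)>0$.
\end{proof}

\begin{theorem}\label{T:sat}
If $M$ is rigid, then every lattice point $\gamma$ of $\N(M)$ is the dimension vector of a subrepresentation, and $\chi(\Gr_\gamma(M))>0$.
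\end{theorem}
\begin{proof}
The point $\gamma$ is a rational convex combination of dimension vectors of subrepresentations.
Taking a direct sum, we find $r\ge1$ and $L\subseteq rM$ with $\dv L=r\gamma$.
Apply Lemma \ref{L:rank} to $\gamma$ and $\beta=\alpha-\gamma$.
By Lemma \ref{L:sub} we have $r(\gamma-\rho)\hookrightarrow r\gamma$ and $r\rho\hookrightarrow r\beta$.
So $L$ has a subrepresentation $K$ of dimension $r(\gamma-\rho)$, and $rM/L$ has a quotient $C$ of dimension $r(\beta-\rho)$.
By \eqref{eq:rigid},
\[r^2\ip{\gamma-\rho,\beta-\rho}=\hom(K,C)\ge0.\]
The pair $X,Y$ of Lemma \ref{L:rank} therefore has $\Ext(X,Y)=0$.
Now $\Gr_\gamma(M)$ is nonempty by Lemma \ref{L:sub}, and Lemma \ref{L:chi} applies.
\end{proof}

\section{Faces and Facets}\label{S:facet}
\subsection{The Algebra of a Face}
Let $A$ be arbitrary. Fix a weight $\delta$, the face $\Lambda$ on which it is maximal, and $W=L_{\max}/L_{\min}$.
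Let $A$ act on $\End_\CC(W)$ by composition on the left.
This representation is a direct sum of copies of $W$, so it is semistable.
Define $B\subseteq\End_\CC(W)$ to be its smallest semistable subrepresentation containing the identity $1$.

\begin{lemma}\label{L:B}
The space $B$ is a subalgebra containing the image of $A$.
The $B$-submodules of $rW$ are exactly its semistable subrepresentations.
\end{lemma}
\begin{proof}
Clearly $A\cdot1\subseteq B$.
For $b\in B$, the map $u\mapsto ub$ is an $A$-endomorphism of $\End_\CC(W)$.
The preimage of $B$ is semistable and contains $1$, so $Bb\subseteq B$.

For $w\in rW$, the map $u\mapsto uw$ is an $A$-morphism $\End_\CC(W)\to rW$.
If $w$ lies in a semistable subrepresentation $U$, then the preimage of $U$ is semistable and contains $1$, so $Bw\subseteq U$.
Conversely, $Bw$ is semistable as the image of $B$, and each $B$-submodule is a finite sum of such images.
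\end{proof}

Since $B\subseteq\End_\CC(W)$, every $B$-module is a subquotient of some $rW$.
By the lemma it is semistable, and its $B$-submodules are its semistable subrepresentations.
Applied to graphs, this shows that $A$-morphisms between $B$-modules are $B$-linear.
The simple $B$-modules $V_1,\dots,V_k$ are thus the distinct stable factors of $W$.

Choose orthogonal idempotents $\ep_1,\dots,\ep_k\in B$ such that $B\ep_j$ is the projective cover of $V_j$, and put $\ep=\sum_j\ep_j$.
Then $\ep B\ep$ is the basic algebra of $B$, and $U\mapsto\ep U$ is a Morita equivalence.
The multiplicity of $V_j$ in $U$ is $\dim\ep_jU$.

\begin{definition}\label{D:pi}
Let $\pi_\delta(M)$ be the representation $\ep W$ of $\ep B\ep$.
For $m\in\mathbb Z^k$ put $\iota_\delta(m)=\sum_jm_j\dv V_j$, and let $\iota_\delta$ act on polynomials by $\y^m\mapsto\y^{\iota_\delta(m)}$.
\end{definition}

\subsection{Arbitrary Algebras}
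\begin{theorem}\label{T:face}
We have $\sum_{\gamma\in\Lambda}\chi(\Gr_\gamma(M))\,\y^\gamma=\y^{\dv L_{\min}}\,\iota_\delta\big(F_{\pi_\delta(M)}\big)$.
\end{theorem}
\begin{proof}
By \eqref{eq:bij}, Lemma \ref{L:B} and Morita equivalence, $L\mapsto\ep(L/L_{\min})$ is a bijection
\[\bigsqcup_{\gamma\in\Lambda}\Gr_\gamma(M)\longrightarrow\bigsqcup_m\Gr_m(\ep W),\]
under which $\gamma=\dv L_{\min}+\iota_\delta(m)$.
Its inverse sends $U$ to the preimage of $BU$ in $L_{\max}$.
Both maps are morphisms, because they take images of vector bundle maps of locally constant rank.
Indeed, each $\ep_j$ is idempotent, and $\dv BU=\iota_\delta(m)$.
Now take Euler characteristics.
\end{proof}

It remains to match Definition \ref{D:pi} with the one in \cite[Section 6.1]{F}.
The latter is phrased in $A_\infty$-terms, which we need only for this comparison.
Give $\Ext^*_A(V_i,V_j)$ its strictly unital minimal $A_\infty$-structure $(m_n)$.
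Let $A_\Vc$ be the completed path algebra of the $\Ext^1$-quiver of $\Vc=\{V_1,\dots,V_k\}$, modulo the closed ideal of relations dual to the $m_n$.

By \cite[Section 7]{Ke}, the category $\mathcal F(\Vc)$ of representations filtered by $\Vc$ is linearly equivalent to the category of twisted stalks.
A twisted stalk is a sum $\bigoplus_jU_j\otimes V_j$, with $U_j$ vector spaces, together with a strictly triangular degree-one element $x$ satisfying $\sum_n\pm m_n(x,\dots,x)=0$.
A morphism from $x$ to $x'$ is a degree-zero element $f$ satisfying
\begin{equation}\label{eq:tw}
\sum\pm m_n(x',\dots,x',f,x,\dots,x)=0.
\end{equation}
The components of $x$ make $(U_j)_j$ a nilpotent representation of $A_\Vc$, and every nilpotent representation arises in this way.
This defines a functor $\rho_\Vc$ on $\mathcal F(\Vc)$, and Fei's $\pi_\delta(M)$ is $\rho_\Vc(W)$.

\begin{proposition}\label{P:compare}
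There is an isomorphism $A_\Vc/\Ann\rho_\Vc(W)\cong\ep B\ep$ that respects the vertices $V_j$ and identifies $\rho_\Vc(W)$ with $\ep W$.
\end{proposition}
\begin{proof}
By Schur's lemma, $f$ has the form $\sum_jf_j\otimes1_{V_j}$ with $f_j\colon U_j\to U'_j$.
Strict unitality leaves only the terms with $n=2$ in \eqref{eq:tw}, which becomes $x'f=fx$.
So $\rho_\Vc$ is an equivalence onto the nilpotent representations (compare \cite[Section 6]{T} for sheaves).
Restrict it to the subquotients of multiples of $W$ in $\mathcal F(\Vc)$.
These are the $B$-modules, and their images are the modules over $A_\Vc/\Ann\rho_\Vc(W)$.
Finally, a linear equivalence between the module categories of two finite-dimensional basic algebras is induced by an isomorphism of the algebras.
\end{proof}

\subsection{Acyclic Quivers}
Let $A=\CC Q$ with $Q$ acyclic, and let $M$ be nonzero at every vertex.

\begin{theorem}\label{T:facets}
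Suppose that $M$ satisfies \eqref{eq:general}, for instance that $M$ is general or rigid.
Then every facet of $\N(M)$ contains $0$ or $\alpha$.
The set of outer normal vectors is $\R_0(M)\cup\R_1(M)$, and $\N(M)$ is defined by the inequalities of Theorem \ref{I:facets}.
\end{theorem}
\begin{proof}
Let $\Lambda$ be a facet, and put $\gamma_0=\dv L_{\min}$.
Take $L\in\Lc(\Lambda)$, of dimension $x$.
By Lemma \ref{L:face}, $L_{\min}$ has no nonzero morphism to $M/L$ or to $L/L_{\min}\subseteq M/L_{\min}$. Therefore
\[\ip{\gamma_0,\alpha-x}\le0\qquad\text{and}\qquad\ip{\gamma_0,x-\gamma_0}\le0.\]
The left sides add up to $\ip{\gamma_0,\alpha-\gamma_0}\ge0$, so both vanish.
If $\alpha\notin\Lambda$, the vectors $\alpha-x$ span $\mathbb R^{Q_0}$.
Then $\gamma_0=0$ by nondegeneracy, so $0\in\Lambda$.

The two cones that define $\R_0(M)$ and $\R_1(M)$ are the normal cones of $\N(M)$ at its vertices $0$ and $\alpha$.
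Their extremal rays are spanned by the outer normal vectors of the facets through $0$ and through $\alpha$, respectively.
We have just shown that there are no other facets, and the stated inequalities are the facet inequalities.
\end{proof}

For the last theorem we use three classical facts.
\begin{enumerate}
\item[(a)] An indecomposable rigid representation $E$ has $\End(E)=\CC$, so $\ip{\dv E,\dv E}=1$ \cite[Section 4]{HR}. The vectors $\dv E$ are the \emph{real Schur roots}.
\item[(b)] If such an $E$ is the injective $I_i$, then $\ip{-,\dv E}=e_i$. Otherwise its inverse Auslander--Reiten translate $\tau^{-1}E$ is indecomposable and rigid, and $-\ip{-,\dv E}=\ip{\dv\tau^{-1}E,-}$ \cite[Chapter IV]{ASS}.
\item[(c)] (Bongartz) For rigid $M$ there is an exact sequence $0\to A\to M'\to rM\to0$ with $M\oplus M'$ rigid \cite[Lemma VI.2.4]{ASS}.
\end{enumerate}

\begin{theorem}\label{T:real}
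If $M$ is rigid, then each outer normal vector $\delta$ of $\N(M)$ is some $-e_i$ or equals $\ip{\eta,-}$ for a real Schur root $\eta$.
\end{theorem}
\begin{proof}
Put $T=M\oplus M'$ as in (c).
By \eqref{eq:sum}, $\delta$ is also the outer normal vector of a facet $\Lambda$ of $\N(T)$.
This facet cannot contain both $0$ and $\dv T$.
If it did, then $T$, $M$ and $M'$ would be semistable, and so would the kernel $A$ of $M'\to rM$.
Then $\delta$ would vanish on the indecomposable projectives, whose dimension vectors form a basis.
By Theorem \ref{T:facets}, $\Lambda$ contains exactly one of $0$ and $\dv T$.

Suppose that $\dv T\in\Lambda$, so that $L_{\min}\ne0$. Let $E$ be an indecomposable summand of $L_{\min}$.
By Lemma \ref{L:face} and \eqref{eq:rigid}, the outer terms vanish in the exact sequence
\[\Hom(L_{\min},T/L_{\min})\to\Ext(L_{\min},L_{\min})\to\Ext(L_{\min},T),\]
so $E$ is rigid.
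For the same reasons $\Hom(E,T/L)=\Ext(E,T/L)=0$ for all $L\in\Lc(\Lambda)$.
The vectors $\dv T/L$ span $\Ker\delta$, so $\ip{\dv E,-}=c\delta$, where $c$ is an integer because $\delta$ is primitive.
By (a), $c\,\delta(E)=1$.
A complement of $E$ in $L_{\min}$ is not in $\Lc(\Lambda)$, so $\delta(E)>0$.
Hence $c=1$ and $\delta=\ip{\dv E,-}$.

Suppose that $0\in\Lambda$, so that $T/L_{\max}\ne0$. Let $E$ be an indecomposable summand of $T/L_{\max}$.
Dually, $E$ is rigid and $\Hom(L,E)=\Ext(L,E)=0$ for all $L\in\Lc(\Lambda)$.
The vectors $\dv L$ span $\Ker\delta$, so $\ip{-,\dv E}=c\delta$ with $c$ an integer and $c\,\delta(E)=1$.
The preimage of $E$ in $T$ is not in $\Lc(\Lambda)$, so $\delta(E)<0$.
Hence $\delta=-\ip{-,\dv E}$, and (b) finishes the proof.
\end{proof}

\end{document}
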